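# Memory in an interacting nanoparticle system with distributed energy barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The memory experiment on an interacting nanoparticle system is solved in the limit of high anisotropy barriers. For a narrow barrier distribution and any interaction, the memory dip is a linear functional of the temperatures at which the particles were blocked. Its kernel is calculated by the cavity method for an infinite-range superspin glass, both above and below the transition temperature. Additive and asymmetric dips and weak aging follow. A separate calculation, valid for any barriers, shows that weak frustrated dipolar coupling turns the dip into a peak.

## I. Introduction

A halt during the cooling of a spin glass leaves a dip in the susceptibility measured on reheating [1]. Jönsson, Hansen and Nordblad [2] studied this memory effect in an interacting Fe-C particle system. The aging was weaker than in spin glasses and the dips were more asymmetric. Two halts gave the sum of the separate signals, even when the dips had merged. The authors suggested that the differences from spin glasses come from the temperature dependent and widely distributed particle relaxation times.

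Later work showed that independent two-state particles have no zero field cooled (ZFC) memory [3], and that aging in a dense particle system is cumulative, without strong rejuvenation [4]. The dips have been interpreted with droplet and trap models [3–5] and seen in simulations [6]. Analytic results exist for special models [7] and for mean field spin glasses with a single flip time [8], where the time dependence is left undetermined. To our knowledge, the dip has not been calculated analytically for a spin glass Hamiltonian with distributed Arrhenius times.

In this paper that calculation is carried out. The main result is the memory kernel, Eqs. (9) and (12)–(14), which applies at any interaction strength. Sections IV A and IV F are rigorous. Section IV B uses the cavity method, whose assumptions are stated there.

## II. Theoretical background

A particle with barrier $E_i$ has the relaxation time $\tau_i=\tau_0e^{E_i/T}$, with $k_B=1$. During a time $t$ it is mobile if $E_i<TL(t)$, where $L(t)=\ln(t/\tau_0)$, and blocked otherwise. That such a separation of time scales can preserve a memory is well known [3,5]. We combine it with the fictive temperature of glass science [9], and with methods developed for pinned spins [10] and for following a state in temperature [11].

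We also need the Parisi solution of the Sherrington-Kirkpatrick (SK) model [12,13]. The couplings are independent centered Gaussians of variance $1/N$, so that $T_g=1$. Overlaps are multiplied by $\beta^2=T^{-2}$. Let $\mu$ be the Parisi distribution of this scaled overlap, $x(u)=\mu([0,u])$, and $s_0=\beta^2q_{\rm EA}$ the top of its support. For $T\ge T_g$, $\mu=\delta_0$. The Parisi function and the cavity field obey

$$\partial_u\varphi=-\tfrac12(\varphi''+x\varphi'^2),\qquad dX_u=x(u)\,m_u\,du+dB_u,\quad X_0=0. \tag{1}$$

Here $B$ is a Brownian motion, $m_u=\varphi'(u,X_u)$, and we write $c_u=\varphi''(u,X_u)$. The function $\varphi$ is even and convex in $X$. For $u\ge s_0$ it equals $\ln\cosh X+(\beta^2-u)/2$, so that $m_u=\tanh X_u$ and $c_u=1-m_u^2$. On the support of $\mu$ [13],

$$\beta^2\,\mathbb E\,m_u^2=u,\qquad \beta^2\,\mathbb E\,c_u^2\le1, \tag{2}$$

where $\mathbb E$ is the average over the process.

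By Girsanov's formula, a path has the weight $\exp\int x\,d\varphi$ relative to Brownian motion. For a path ending at $s\ge s_0$ this equals

$$W_s=\exp\Big[\varphi(s,X_s)-\int\mu(du)\,\varphi(u,X_u)\Big]. \tag{3}$$

Let $\partial_IF$ be the derivative of a path functional $F$ under the shift $X_u\to X_u+\epsilon I(u)$, where $I(0)=0$. Gaussian integration by parts with the weight (3) gives

$$\mathbb E\Big[F\int_0^sI'(u)\,dX_u\Big]=\mathbb E\Big[\partial_IF+F\Big(I(s)m_s-\int\mu(du)I(u)m_u\Big)\Big]. \tag{4}$$

## III. Model

Each particle has two states $\sigma_i=\pm1$ along its easy axis. The interaction energy and the moment along the applied field are

$$H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad M=\sum_ia_i\sigma_i,\quad |a_i|\le1. \tag{5}$$

Particle $i$ flips at the rate $f_i(\sigma)/\tau_i$. The factors $f_i$ are positive, independent of the barriers, and satisfy detailed balance for $H-hM$ at the current temperature.

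A protocol is a finite sequence of isothermal stages, and all particles are mobile in the first one. A sweep is a staircase with a time $t_c$ per step. The field is zero until the susceptibility is read. The reading is a last stage of duration $t$ in a weak field, with $t=1/\omega$ for $\chi'(\omega)$.

The *high barrier limit* is defined by writing $E_i=\Lambda e_i$, with $e_1>\dots>e_N$, and giving each stage a duration $\tau_0e^{\Lambda\ell}$, with $T\ell\ne e_i$ for all $i$. We let $\Lambda\to\infty$ before all other limits. Experimentally $E_i/T\approx30$ for the particles that are being blocked. The couplings need not be small compared with $T$.

## IV. Results and Discussion

### A. General behavior

Let $1/\beta_k$ be the temperature of the last stage in which particle $k$ was mobile, its fictive temperature. In the high barrier limit, the state after any protocol is

$$P(\sigma)=\prod_{k=1}^N\pi_{\beta_k}(\sigma_k\,|\,\sigma_1,\dots,\sigma_{k-1}), \tag{6}$$

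where $\pi_\beta$ is the Gibbs distribution of $H$.

To prove this, consider a stage with $e_n>T\ell>e_{n+1}$. The expected number of flips of the particles $i\le n$ is $O(e^{\Lambda(\ell-e_n/T)})$ and tends to zero. With these particles fixed, the Dirichlet form of the others is at least $1/\tau_{n+1}$ times that of an irreducible chain which does not depend on $\Lambda$. The spectral gap times the duration therefore diverges. The mobile particles reach the conditional Gibbs distribution, which is $\prod_{k>n}\pi_\beta(\sigma_k|\sigma_1,\dots,\sigma_{k-1})$. The stage thus replaces the factors $k>n$ in Eq. (6) and leaves the others unchanged. Induction over the stages completes the proof.

The same argument applies to the reading. If $n$ particles are then blocked, the susceptibility per particle is

$$\chi=\sum_\sigma P(\sigma)\,\hat\chi_n,\qquad \hat\chi_n=\frac\beta N\,{\rm Var}_\beta(M\,|\,\sigma_1,\dots,\sigma_n). \tag{7}$$

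The history enters only through $\beta_1,\dots,\beta_n$.

Let the barriers now have a small relative width $w$; the volume distribution in Ref. [2] has $w=0.19$. We consider protocols in which the values of $L$ vary by a relative amount $O(w)$. Blocking then takes place within $O(w)$ of one temperature $T_B$, which from here to Sec. IV E is identified with $1/\beta$.

Put $U_k=\langle H|\sigma_1,\dots,\sigma_k\rangle_\beta$. The $k$th factor of Eq. (6) is a ratio of two constrained partition functions, and its logarithmic derivative with respect to $\beta_k$ is $-(U_k-U_{k-1})$. Two runs whose inverse fictive temperatures differ by $\delta\beta_k$ therefore give, at fixed $N$,

$$\Delta\chi=-\sum_{k\le n}G_{nk}\,\delta\beta_k+O(w^2),\qquad G_{nk}=\big\langle(U_k-U_{k-1})\,\hat\chi_n\big\rangle_\beta. \tag{8}$$

The non-equilibrium signal is thus fixed by an equilibrium correlation function, for any couplings.

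For large $N$, let $p=1-n/N$ be the mobile fraction during the reading, and let $p_1=1-k/N$. With $G(p,p_1)=\lim NG_{nk}$, the first order signal is

$$\Delta\chi=-\int_p^1G(p,p_1)\,\delta\beta(p_1)\,dp_1. \tag{9}$$

### B. The memory kernel of a superspin glass

We take SK couplings, independent of the barriers, and $a_i=1$. The usual assumptions of the cavity method are made [12]:

1. The unblocked system has the Parisi organization of states.
2. With a finite fraction blocked, the mobile particles are in one pure state with self-averaging overlaps.
3. The linear response of this state may be evaluated after $N\to\infty$.

The local stability required by the last two assumptions is verified below.

*Blocking at constant temperature.* Let $\mathbf m$ be the vector of thermal averages, given the blocked particles. Scalar products are divided by $N$, and we put $Q=\mathbf m\cdot\mathbf m$ and $s=\beta^2Q$. Gauge symmetry removes the off-diagonal terms from the disorder average of Eq. (7), so that $\chi=\beta(1-Q)$.

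As one descends the tree of states and then blocks more and more particles, the vectors $\mathbf m_u$ are successive conditional averages. Their increments are orthogonal, with $|d\mathbf m_u|^2=du/\beta^2$. The field $X_u=\beta\sum_jJ_{0j}m_{u,j}$ at an empty site is therefore a Brownian motion.

A mobile particle placed on this site reweights the states, which gives Eq. (1) for $u<s_0$ [12]. It also reweights each blocked configuration by its partition function, proportional to $\cosh X$. Hence Eq. (1) continues to hold for $u>s_0$, with $x=1$.

Define $q(s)=\mathbb E\,m_s^2$ and $r(s)=\mathbb E\,c_s^2$. Since $dm_s=c_s\,dB_s$, we have $dq/ds=r$. Blocked particles have $m_i^2=1$, so self-consistency requires

$$s=\beta^2[1-p+p\,q(s)],\qquad \frac{ds}{dp}=-\frac{\beta^2(1-q)}{\lambda}, \tag{10}$$

where $\lambda=1-\beta^2p\,r(s)$ is the replicon eigenvalue. At every temperature,

$$\lambda\ge1-p. \tag{11}$$

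To see this, write the density of $X_s$ as $\rho=\psi\cosh X$. By Eq. (3), $\psi$ is a marginal of an even log-concave weight, and so it decreases with $|X|$. The probability current

$$j=\rho\tanh X-\tfrac12\rho'=\tfrac12(\psi\sinh X-\psi'\cosh X)$$

then has the sign of $X$. It follows that $dr/ds=\int j\,({\rm sech}^4X)'\,dX\le0$. Equation (2) gives $\beta^2r(s)\le\beta^2r(s_0)\le1$, which is Eq. (11).

The difference of the two sides in the first of Eqs. (10) has slope $\lambda$. It is negative at $s_0$ and positive at $\beta^2$, so there is exactly one solution between these values for $0<p<1$. Any finite fraction of blocked particles thus removes the marginal stability of the spin glass phase.

*A temperature step.* Let $\beta$ change by $\delta\beta$ when the mobile fraction has fallen to $p_1>p$, and keep its new value afterward. The subscript 1 refers to the moment of the step.

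The vector $\mathbf m_{s_1}$ changes by $\delta\mathbf m$. We project $\delta\mathbf m$ on the increments $d\mathbf m_u$ and include the explicit factor $\beta$ in $X$. The cavity field then changes by

$$\delta X=\int_0^{s_1}I'(u)\,dX_u+\zeta,\qquad I(u)=u\,\frac{\delta\beta}{\beta}+\beta^2\,\delta\mathbf m\cdot\mathbf m_u .$$

The term $\zeta$ comes from the orthogonal remainder. It is centered and independent of the path, and does not contribute to first order. The scaled overlap changes by $\delta s_1=2I(s_1)$.

Only mobile particles respond, so that $\delta\mathbf m\cdot\mathbf m_u=p_1\mathbb E[c_{s_1}m_u\,\delta X]$. We apply Eq. (4) to $F=c_{s_1}m_u$, for which

$$\partial_IF=I(u)\,c_{s_1}c_u-2I(s_1)\,c_{s_1}m_{s_1}m_u .$$

With $I=\iota\,\delta\beta/\beta$ and $\nu=\mu+\delta_{s_1}$, the result is a closed equation on the support of $\nu$:

$$\big(1-\beta^2p_1\mathbb E[c_{s_1}c_u]\big)\,\iota(u)+\beta^2p_1\!\int\!\nu(dv)\,\mathbb E[c_{s_1}m_um_v]\,\iota(v)=u. \tag{12}$$

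The first coefficient is at least $1-p_1$, by the Cauchy-Schwarz inequality, Eq. (2) and $\beta^2r\le1$. The integral kernel is positive semidefinite. Equation (12) therefore has a unique solution for $p_1<1$, also below $T_g$. The partly blocked state can be followed smoothly in temperature, with no instability toward chaos.

*The reading.* After the step, $X$ evolves with the drift $\tanh X$ over the interval $s-s_1$. Define $g(X)=\mathbb E[m_s^2\,|\,X_{s_1}=X]$. The change of $q$ at the reading is

$$\delta q=\mathbb E[g'\,\delta X]+r(s)\,(\delta s-\delta s_1).$$

Equation (4) and the backward equation for $g$ give

$$\mathbb E[g'\delta X]=I(s_1)\,\mathbb E[g''+m_{s_1}g']-\int\mu(du)I(u)\,\mathbb E[g'm_u],$$

$$2r(s)=\mathbb E[g''+2m_{s_1}g'].$$

The terms in $g''$ cancel, leaving $\delta q=r\,\delta s-\Psi\,\delta\beta/\beta$, where

$$\Psi(s_1,s)=\int\nu(du)\,\iota(u)\,\mathbb E[g'(X_{s_1})\,m_u]. \tag{13}$$

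Using $\delta Q=p\,\delta q$ and $\delta s=2s\,\delta\beta/\beta+\beta^2\delta Q$, we obtain

$$\lambda\,\delta Q=p\,(2rs-\Psi)\,\delta\beta/\beta .$$

A change of the fictive temperature within a band of $p_1$ is the difference of two such steps. In this difference the term $2rs$ cancels and the reading temperature is unchanged, so that $\Delta\chi=-\beta\,\delta Q$. Thus $G=-(p/\lambda)\,\partial\Psi/\partial p_1$, or by Eq. (10),

$$\boxed{\,G(p,p_1)=\frac{\beta^2p\,[1-q(s_1)]}{\lambda\,\lambda_1}\;\frac{\partial\Psi(s_1,s)}{\partial s_1}\,} \tag{14}$$

The derivative is taken at fixed $s$, with $p_1$ following $s_1$. Equations (9), (10) and (12)–(14) determine the memory signal from the equilibrium Parisi solution and the barrier distribution, for any ratio $T_B/T_g$.

### C. Sign and magnitude of the kernel

*For all $T_B\ge T_g$ and $0<p\le p_1<1$, the kernel is strictly positive.* In this range $\mu=\delta_0$ and $m_0=0$. Hence $\Psi=\iota\,\Gamma$, with $\iota=\iota(s_1)$ and $\Gamma=\mathbb E[mg']$, where $m$, $c$ and $X$ are taken at $s_1$. We show that both factors are positive and increase with $s_1$.

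The density of $X$ is proportional to $e^{-X^2/2s_1}\cosh X$. Put $A=\mathbb E[cm^2]/\mathbb E[c]$. Equation (10) gives $\beta^2p_1\mathbb E[c]=\beta^2-s_1$, and Eq. (12) becomes

$$\frac1\iota=1+\frac{1-\beta^2}{s_1}+2(\beta^2-s_1)\frac A{s_1}. \tag{15}$$

Here $A/s_1$ is the average of $\tanh^2(\sqrt{s_1}z)/s_1$ with the weight $e^{-z^2/2}\,{\rm sech}(\sqrt{s_1}z)$. The averaged function decreases with $s_1$ and increases with $|z|$, while the weight moves toward smaller $|z|$ as $s_1$ grows. So $A/s_1$ decreases, and $\iota$ is positive and increasing.

The function $g$ is even and increases with $|X|$, since $|X|$ is a one-dimensional diffusion and its paths can be coupled without crossing. Hence $\Gamma>0$. Differentiating the backward equation gives $(\partial_{s_1}+\frac12\partial_X^2+m\partial_X)g'=-cg'$. Itô's formula and an integration by parts then yield

$$\frac{d\Gamma}{ds_1}=\mathbb E[c\,(g''-mg')]=\frac1{s_1}\mathbb E[c\,Xg']>0 .$$

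This establishes $G>0$.

For small $\beta$ one has $\Psi\simeq2s_1^2$ and $G\simeq4\beta^4p(1-p_1)$. This can be checked directly from Eq. (6). The susceptibility of a mobile particle $i$ contains $-\beta^3\sum_{j\ne k}J_{ij}J_{ik}\langle\sigma_j\sigma_k\rangle$. For blocked particles $j<k$, the correlation contains $\beta_k^2J_{ij}J_{ik}$. Averaging over the couplings and differentiating with respect to $\beta_k$ gives the same kernel.

*Just below $T_g$ the kernel has a closed form.* Let $\theta=1-T_B/T_g\ge0$, $y=\sqrt{1-p}$ and $y_1=\sqrt{1-p_1}$ be small and of the same order. To leading order $\mu=\delta_\theta$, since the rest of the Parisi distribution has weight $O(\theta)$ [12].

Furthermore $\lambda=2(s-\theta)$, and Eq. (10) gives $s=\theta+y$. The required averages are $\mathbb E[c_{s_1}c_\theta]=1-s_1-\theta$, $\mathbb E[c_{s_1}m_um_v]=\min(u,v)$ and $\mathbb E[g'm_u]=2u$. For $\iota_0=\iota(\theta)$ and $\iota_1=\iota(s_1)$, Eq. (12) reduces to

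$$s_1\iota_0+\theta\iota_1=\theta,\qquad\theta\iota_0+(3s_1-2\theta)\iota_1=s_1 .$$

The solution is $\iota_0=2\theta/(3s_1+\theta)$ and $\iota_1=(s_1+\theta)/(3s_1+\theta)$. Therefore

$$\Psi=\frac{2(s_1^2+\theta s_1+2\theta^2)}{3s_1+\theta},\qquad G=\frac{3y_1+8\theta}{2y\,(3y_1+4\theta)^2}. \tag{16}$$

The kernel is positive here as well, and it is strongly enhanced when few particles are blocked.

As a check, a step at $p_1\to1$ has $\Psi=2\theta$, and then $\delta s=(2s-\Psi)\delta\beta/\lambda=\delta\beta$. This agrees with the shift of $s=\theta+y$ when the whole experiment is made at the new temperature.

### D. Aging and temperature cycling

Write $L_c=L(t_c)$ and $L_{\rm w}=L(t_{\rm w})$. Continuous cooling gives a particle the fictive temperature $E/L_c$. A halt at $T_h$ for a time $t_{\rm w}>t_c$ changes it only within a band:

$$\delta\beta(E)=\frac1{T_h}-\frac{L_c}{E}>0,\qquad T_hL_c<E<T_hL_{\rm w}. \tag{17}$$

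Suppose that the field is applied at the end of the halt. For $t>t_{\rm w}$ the whole band is mobile, and the response is independent of $t_{\rm w}$. For $t<t_{\rm w}$ we differentiate Eq. (9) and compare with the background $\partial\chi/\partial p=\beta(1-q)/\lambda$. The relaxation rate $S=\partial\chi/\partial\ln t$ has a step at the wait time:

$$\frac{S(t_{\rm w}^-)}{S(t_{\rm w}^+)}=1+\frac{\beta^2p}{\lambda}\,\frac{\partial\Psi}{\partial s_1}\bigg|_{s_1=s}\,\frac{\ln(t_{\rm w}/t_c)}{\ln(t_{\rm w}/\tau_0)}. \tag{18}$$

For $G>0$ this is an excess of relaxation that ends at $t_{\rm w}$. The last factor is small, so the aging is weak unless $\lambda$ is also small.

A cycling from $T_{\rm m}$ to $T_{\rm m}+\Delta T$ for a time $t_{\rm w_2}$ rewrites the fictive temperatures for $E<(T_{\rm m}+\Delta T)L(t_{\rm w_2})$. By Eq. (7), the response at $T_{\rm m}$ is unchanged at times longer than

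$$t^*=\tau_0\,(t_{\rm w_2}/\tau_0)^{1+\Delta T/T_{\rm m}}. \tag{19}$$

This holds for any couplings and any barrier width, and has the form of the cumulative aging law measured in Ref. [4].

For negative cycling and $G>0$, $\Delta\chi$ is negative and vanishes both as $p\to0$ and at $t^*$. The relaxation rate is therefore reduced at the shortest times and enhanced just before $t^*$. Such a change of sign was observed in Ref. [2] after a cycling from 33 to 28 K.

### E. Memory

Reheating to $T$ at the same rate overwrites all particles with $E<TL_c$, in both the halted run and the reference run. The dip is given by Eq. (9), with the band (17) restricted to $E>TL_c$.

*The dip is asymmetric.* For any couplings it vanishes identically above

$$T_e=T_h\,\frac{\ln(t_{\rm w}/\tau_0)}{\ln(t_c/\tau_0)}. \tag{20}$$

Below $T_h$ the entire band contributes. As $p\to0$, both $\chi$ and $G$ are proportional to $p$. For $T_B\ge T_g$, Sec. IV C then shows that $\Delta\chi/\chi$ tends to a negative constant. The curve returns to the reference on the low temperature side only because the susceptibility itself vanishes. Plotting the relative dip would test this prediction.

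*Dips from disjoint bands add.* With two halts $a$ and $b$, each particle keeps the lower of its two fictive temperatures. Thus $\delta\beta=\max(\delta\beta_a,\delta\beta_b)$, and

$$\Delta\chi_{ab}-\Delta\chi_a-\Delta\chi_b=\int_p^1G(p,p_1)\,\min(\delta\beta_a,\delta\beta_b)\,dp_1. \tag{21}$$

The right side is zero when $T_e$ of the colder halt lies below the warmer halt, however much the dips themselves overlap. When the bands overlap and $G>0$, the double dip is shallower than the sum.

For a sweep at the rate $|\dot T|$, the blocking condition $\int dt/\tau_i=1$ gives $t_c\simeq T/(|\dot T|L_c)$. The rate 0.25 K/min of Ref. [2], with $\tau_0$ between $10^{-12}$ and $10^{-9}$ s, gives the following values.

| $T_h$ | $t_{\rm w}$ | $T_e$ |
|---|---|---|
| 23 K | 10 h | 26.8–27.5 K |
| 28 K | 7 h | 32.1–32.9 K |
| 33 K | 1.5 h | 36.1–36.6 K |

Both double halt experiments of Ref. [2] have disjoint bands, and both were found to be additive. The 23 K dip ends far below 33 K. The 28 K dip ends within 1 K of it, which is about the rounding $T/L_c$ expected for finite barriers. This agrees with the observation of two dips in the first case and one merged dip in the second. A longer or warmer second halt should make the bands overlap and break the additivity according to Eq. (21).

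### F. Finite barriers and dipolar interaction

For weak coupling, the high barrier limit and the mean field model can both be dropped. We use heat bath dynamics [14]. Particle $i$ is redrawn at the rate $\gamma_i(t)=1/\tau_i$, with the mean $\tanh[\beta(t)(h_i+a_ih\eta(t))]$, where $h_i=\sum_jJ_{ij}\sigma_j$.

Two runs start from random configurations. They have different zero field histories before a time $t_0$, and the same protocol afterward, with $|\eta|\le1$. Define

$$\varepsilon=\beta_{\max}\max_i\sum_j|J_{ij}|,\qquad \dot b_{jk}=(\gamma_j+\gamma_k)(\beta-b_{jk}),\quad b_{jk}(0)=0 .$$

For $\varepsilon\le1/4$, the linear responses of the two runs differ by

$$\Delta\chi(t)=-\frac1N\sum_ia_i^2\int_{t_0}^t\!dt'\,\gamma_i\,e^{-\int_{t'}^t\gamma_i}\,\beta^3\eta\sum_{j\ne k}J_{ij}J_{jk}J_{ki}\,\Delta b_{jk}+R, \tag{22}$$

where the integrand is evaluated at $t'$. The remainder obeys $|R|\le192\,\beta_{\max}\varepsilon^4$ for all $N$, times and barriers.

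To prove this, replace $J$ by $zJ$, with complex $|z|\le1/(2\varepsilon)$. The moments $C_Y=\langle\sigma_Y\rangle$, where $\sigma_Y=\prod_{i\in Y}\sigma_i$, are analytic in $z$ and obey

$$\dot C_Y=\sum_{i\in Y}\gamma_i\Big(-C_Y+\big\langle\sigma_{Y\setminus i}\tanh[\beta(zh_i+a_ih\eta)]\big\rangle\Big). \tag{23}$$

Expand $\tanh(\beta zh_i)$ and ${\rm sech}^2(\beta zh_i)$ in products of spins. The absolute values of the coefficients sum to at most $\tan\frac12<1$ and $\sec^2\frac12$, respectively.

In integrated form, Eq. (23) expresses $C_Y$ as an average of earlier values of its last term, with total weight at most one. Taking the supremum over $Y$ and earlier times gives $|C_Y|\le1$ in zero field. The same argument for the derivative with respect to $h$ gives

$$|\partial_hC_Y|\le\beta_{\max}\,\frac{\sec^2\frac12}{1-\tan\frac12}<3\beta_{\max}.$$

By Cauchy's estimate, the term of order $n$ in $\Delta\chi$ is at most $6\beta_{\max}(2\varepsilon)^n$. Summing over $n\ge4$ gives the bound on $R$.

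It remains to find the low orders. At $z=0$ the two runs have identical moments and responses. In zero field, Eq. (23) gives $C_{jk}=zJ_{jk}b_{jk}+O(z^2)$. In the equation for $\partial_hC_i$, the terms of $\tanh$ with three or more spins have coefficients $O(z^3)$, and so they differ between the runs by $O(z^4)$. The source $\beta a_i\eta\langle{\rm sech}^2\beta zh_i\rangle$ differs by

$$-z^3\beta^3a_i\eta\sum_{j\ne k}J_{ij}J_{ik}J_{jk}\,\Delta b_{jk}+O(z^4).$$

The one-spin terms feed this difference back only with a further factor $z$. Integration gives Eq. (22).

During monotonic cooling $b_{jk}\le\beta$. A halt raises $b_{jk}$, and the resulting difference afterward decays without changing sign. Thus $\Delta b_{jk}\ge0$. For a ZFC magnetization, $\eta=1$, *unfrustrated triangles give a dip and frustrated triangles give a peak*.

For equal moments with easy axes $\mathbf n_i$, the dipolar coupling is

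$$J_{ij}=J_0\,\mathbf n_i\cdot D(\mathbf r_{ij})\,\mathbf n_j,\qquad D(\mathbf r)=(d/r)^3(3\hat{\mathbf r}\hat{\mathbf r}-1),$$

where $d$ is the particle diameter. A chain with axes along its length has all $J_{ij}>0$ and gives a dip. A monolayer with perpendicular axes has all $J_{ij}<0$ and gives a peak. In both cases $\varepsilon$ stays bounded as $N\to\infty$.

Finally, consider dilute hard spheres with volume fraction $\phi$, isotropic axes and independent barriers. Averaging over axes and field directions turns $a_i^2J_{ij}J_{jk}J_{ki}$ into $J_0^3\,{\rm Tr}(D_{ij}D_{jk}D_{ki})/81$.

The Fourier transform of $D$, cut off at $r<d$, is $-(3\hat{\mathbf k}\hat{\mathbf k}-1)$ times that of a ball of radius $d$. The triple overlap integral of such balls is $5\pi^2d^6/6$, and ${\rm Tr}(3\hat{\mathbf k}\hat{\mathbf k}-1)^3=6$. The trace therefore integrates to $-5\pi^2d^6$, the known triple dipole integral [15]. With the number density $6\phi/\pi d^3$, we obtain to leading order in $\phi$

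$$\overline{a_i^2\sum_{j\ne k}J_{ij}J_{jk}J_{ki}}=-\frac{20}9\,\phi^2J_0^3 . \tag{24}$$

The leading memory signal of a weakly coupled frozen ferrofluid is therefore a peak. It is small, of relative order $\phi^2(J_0/T)^3$. For a bulk sample $\varepsilon$ grows as $\ln N$, which weakens the bound on $R$, although the coefficient (24) is finite.

## V. Conclusions

Distributed Arrhenius times, proposed in Ref. [2] as the origin of the differences between particle systems and spin glasses, lead to a solvable theory of memory. The erasure temperature and, to first order in the barrier width, the additivity of the dips hold for any interaction. For the infinite-range superspin glass the complete line shape is given by Eq. (14). A halt produces a dip for all $T_B\ge T_g$ and in the critical region below $T_g$. Further below $T_g$ the equations remain uniquely solvable, but we have not determined the sign of the kernel.

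The high barrier limit neglects collective barriers, which are likely to matter in the Fe-C sample, so no fit of its amplitudes is claimed. Three predictions can be tested directly: the relative dip persists on the low temperature side, additivity fails when the bands overlap, and the dip is inverted for weak frustrated coupling.

## References

1. K. Jonason, E. Vincent, J. Hammann, J.-P. Bouchaud, and P. Nordblad, Phys. Rev. Lett. **81**, 3243 (1998).
2. P. Jönsson, M. F. Hansen, and P. Nordblad, Phys. Rev. B **61**, 1261 (2000); cond-mat/9909123.
3. M. Sasaki, P. E. Jönsson, H. Takayama, and H. Mamiya, Phys. Rev. B **71**, 104405 (2005).
4. P. E. Jönsson, H. Yoshino, H. Mamiya, and H. Takayama, Phys. Rev. B **71**, 104404 (2005).
5. J.-P. Bouchaud, V. Dupuis, J. Hammann, and E. Vincent, Phys. Rev. B **65**, 024439 (2001).
6. K.-C. Zhang and B.-G. Liu, arXiv:0906.1300; M. Baity-Jesi *et al.*, Nat. Phys. **19**, 978 (2023).
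7. S. Miyashita and E. Vincent, cond-mat/0102077; L. Berthier and P. C. W. Holdsworth, cond-mat/0109169.
8. L. F. Cugliandolo and J. Kurchan, Phys. Rev. B **60**, 922 (1999).
9. A. Q. Tool, J. Am. Ceram. Soc. **29**, 240 (1946); A. J. Kovacs, J. J. Aklonis, J. M. Hutchinson, and A. R. Ramos, J. Polym. Sci. Polym. Phys. Ed. **17**, 1097 (1979).
10. C. Cammarota and G. Biroli, Proc. Natl. Acad. Sci. USA **109**, 8850 (2012). For pinning at a different temperature, see C. Cammarota, arXiv:1211.4001. For sequential pinning, see A. Montanari, F. Ricci-Tersenghi, and G. Semerjian, arXiv:0709.1667.
11. S. Franz and G. Parisi, J. Phys. I (France) **5**, 1401 (1995), and J. Stat. Mech. P02003 (2013); F. Krzakala and L. Zdeborová, arXiv:0909.3820.
12. M. Mézard, G. Parisi, and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, Singapore, 1987).
13. A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields **161**, 817 (2015).
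14. R. J. Glauber, J. Math. Phys. **4**, 294 (1963). For the moment method, see R. Holley and D. Stroock, Adv. Math. **32**, 149 (1979).
15. B. M. Axilrod and E. Teller, J. Chem. Phys. **11**, 299 (1943); G. S. Rushbrooke, G. Stell, and J. S. Høye, Mol. Phys. **26**, 1199 (1973).
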